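\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,text={160true mm,230true mm},centering]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Coro}[theoremalph]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cU{{\mathcal U}}
\def\cD{{\mathcal D}}
\def\fm{{\mathfrak m}}
\def\htop{h_{\rm top}}
\def\dd{\,{\rm d}}
\def\sA{{\mathsf A}}
\def\sM{{\mathsf M}}
\def\sZ{{\mathsf Z}}

\begin{document}

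\title{The half-entropy threshold for surface diffeomorphisms and three-dimensional vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burguet, Luo and Yang proved that, for a $C^\infty$ surface diffeomorphism, ergodic measures of entropy $\alpha\htop$ give mass almost $2\alpha-1$ to a fixed set of points with long and uniformly transverse stable and unstable manifolds. They conjectured that $2\alpha-1$ can be replaced by $\alpha$. We disprove this conjecture and show that $2\alpha-1$ is optimal. We also construct nonsingular $C^\infty$ three-dimensional flows with infinitely many homoclinic classes of entropy larger than $(\frac12-\eta)\htop$, for any $\eta>0$. In the positive direction, we extend their estimate to arbitrary continuous potentials, and obtain the conjectured bound for equilibrium states. As a consequence, for a $C^\infty$ three-dimensional flow, possibly singular, every H\"older potential has only finitely many ergodic equilibrium states with entropy above a given positive level.
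\end{abstract}

\tableofcontents

\section{Introduction}

A homoclinic class of hyperbolic measures carries at most one equilibrium state of a given H\"older potential \cite{BCS22,BCL23}, so counting equilibrium states largely amounts to counting classes. For a $C^\infty$ surface diffeomorphism, Buzzi-Crovisier-Sarig \cite{BCS22} proved by a topological argument that only finitely many classes have entropy above any given positive level.

Another way to count classes is to find typical points whose stable and unstable manifolds are long and uniformly transverse. For measures of almost maximal entropy, such points are provided by strong positive recurrence (SPR) \cite{BCS25}; Zang \cite{Zang25} used this approach for nonsingular three-dimensional flows. Burguet-Luo-Yang \cite{BLY25} made it effective. Their estimate applies to all measures whose entropy exceeds half of the topological entropy, and they conjectured a stronger estimate valid for every positive entropy. Later work has treated singular flows \cite{BCLLY26,LL26} and potentials whose variation is less than the topological entropy \cite{LY26,LL26}.

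In this paper, we show that the factor one half cannot be lowered, and that the topological entropy can be replaced by the entropy of a limit measure. More precisely:
\begin{itemize}
\item The conjecture of \cite{BLY25} is false, and the bound proved there is optimal (Theorem~\ref{Thm:surface}). The conjectured bound does hold for the equilibrium states of any fixed continuous potential (Theorem~\ref{Thm:main}).
\item The finiteness theorem of \cite{BCS22} does not extend to three-dimensional flows, even without singularities. The optimal threshold for flows is $\htop/2$ (Theorems~\ref{Thm:finite} and~\ref{Thm:infinite}).
\item Finiteness of the equilibrium states of large entropy holds for three-dimensional flows with no restriction on the variation of the potential (Corollary~\ref{Cor:eq}).
\end{itemize}

\subsection{Long stable and unstable manifolds}

Let $f$ be a $C^\infty$ diffeomorphism of a closed Riemannian manifold $M$ of any dimension. At an Oseledets regular point $x$, let $E^u(x)$ and $E^s(x)$ be the spaces of positive and negative exponents, and let $W^u(x)$ and $W^s(x)$ be the Pesin manifolds. We call an ergodic measure a \emph{saddle measure} if $\dim E^u=\dim E^s=1$ almost everywhere; zero exponents are allowed. By Ruelle's inequality \cite{Rue78}, every ergodic measure of positive entropy on a surface is a saddle measure. We use the following sets from \cite{BLY25}.

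\begin{Definition}
Consider regular points $x$ with $\dim E^u(x)=\dim E^s(x)=1$.
\begin{itemize}
\item $x\in L^u_\beta(f)$ if the immersed curve $W^u(x)$ has a subarc $W_x\ni x$ such that $\exp_x^{-1}W_x$ is the graph of a smooth $\frac13$-Lipschitz map with values in $E^u(x)^\perp$, whose domain contains $\{v\in E^u(x):\|v\|\le\beta\}$, and such that $\angle(T_yW_x,E^u(x))\le d(x,y)/\beta$ for all $y\in W_x$. We set $L^s_\beta(f):=L^u_\beta(f^{-1})$.
\item $x\in\cH^\chi_\ell(f)$ if $\sin\angle(E^u(x),E^s(x))\ge1/\ell$ and
\begin{equation}\label{eq:hyp}
\|Df^{-k}|_{E^u(x)}\|\le\ell e^{-\chi k},\qquad \|Df^{k}|_{E^s(x)}\|\le\ell e^{-\chi k},\qquad\forall k\ge0 .
\end{equation}
\end{itemize}
The \emph{uniform blocks} are the sets $\cB_\ell(f):=L^u_{1/\ell}(f)\cap L^s_{1/\ell}(f)\cap\cH^{1/\ell}_\ell(f)$. They increase with $\ell$.
\end{Definition}

The following is \cite[Theorem D]{BLY25}, where an explicit rate $\chi$ is also given. We do not keep track of the rate.

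\begin{Theorem}[Burguet-Luo-Yang]\label{Thm:BLY}
Let $f$ be a $C^\infty$ diffeomorphism with $\htop(f)>0$ and let $1>\alpha_1>\alpha_2>\frac12$. There are $\ell$ and a $C^\infty$ neighborhood $\cU$ of $f$ such that $\nu(\cB_\ell(g))>2\alpha_2-1$ whenever $g\in\cU$ and $\nu$ is a saddle measure of $g$ with $h_\nu(g)\ge\alpha_1\htop(f)$.
\end{Theorem}

Let $\phi:M\to\RR$ be continuous, with topological pressure $P(f,\phi)$. For an invariant probability measure $\nu$ of a diffeomorphism $g$, put
$$\Delta_\phi(\nu):=P(f,\phi)-h_\nu(g)-\int\phi\dd\nu,\qquad \kappa_\phi:=P(f,\phi)-\max\Big\{\int\phi\dd\mu:\ \mu\text{ is $f$-invariant}\Big\}.$$

\begin{theoremalph}\label{Thm:main}
Let $f$ be a $C^\infty$ diffeomorphism with $\htop(f)>0$, let $\phi$ be continuous and let $\delta>0$. There are $\ell$ and a $C^\infty$ neighborhood $\cU$ of $f$ such that, for every $g\in\cU$ and every saddle measure $\nu$ of $g$,
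\begin{align}
\nu(\cB_\ell(g))&\ge\frac{h_\nu(g)-\Delta_\phi(\nu)}{\htop(f)}-\delta,\label{eq:A1}\\
\nu(\cB_\ell(g))&\ge1-\frac{2\Delta_\phi(\nu)}{\kappa_\phi}-\delta\qquad\text{if }\kappa_\phi>0.\label{eq:A2}
\end{align}
\end{theoremalph}

For $\phi=0$, both inequalities give the bound of Theorem~\ref{Thm:BLY}. For an equilibrium state of $\phi$, the right side of \eqref{eq:A1} is $h_\nu(f)/\htop(f)-\delta$, however small the entropy is. Inequality \eqref{eq:A2} is a quantitative counterpart, for the blocks $\cB_\ell$, of the SPR property for potentials obtained in \cite{LY26,LL26}.

Theorem~\ref{Thm:main} follows from a local inequality, Proposition~\ref{Prop:key}. It is a two-sided analogue of the entropy bounds for neutral decompositions in \cite{BCS22I,Bur24}. We deduce it by applying Theorem~\ref{Thm:BLY} to a suspension with a well chosen roof function.

\subsection{Surface diffeomorphisms}

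The conjecture in \cite[Section 1.1]{BLY25} asserts the following, for every $C^\infty$ surface diffeomorphism $f$ with $\htop(f)>0$ and all $1>\alpha_1>\alpha_2>0$: there are $\beta,C>0$ such that every ergodic measure $\mu$ with $h_\mu(f)\ge\alpha_1\htop(f)$ satisfies
\begin{equation}\label{eq:conj}
\mu\big(L^u_\beta(f)\cap L^s_\beta(f)\cap\{\angle(E^u,E^s)>C\}\big)>\alpha_2 .
\end{equation}
Theorem~\ref{Thm:BLY} gives this when $\alpha_2<2\alpha_1-1$.

\begin{theoremalph}\label{Thm:surface}
For every $\eta\in(0,1)$ there are an area-preserving $C^\infty$ diffeomorphism $f$ of $\TT^2$ and a number $H>(1-\eta)\htop(f)>0$ with the following property. For each $\theta\in[\frac12,1)$, there are ergodic measures $\mu_n$ with $h_{\mu_n}(f)\to\theta H$ such that, for all $\beta,\chi,\ell>0$,
$$\limsup_{n\to\infty}\mu_n\big(L^u_\beta(f)\cap L^s_\beta(f)\big)\le2\theta-1,\qquad
\limsup_{n\to\infty}\mu_n\big(\cH^\chi_\ell(f)\big)\le2\theta-1,$$
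and $\limsup_n\mu_n(L^u_\beta(f))\le\theta$. In particular, the conjecture fails for every pair $(\alpha_1,\alpha_2)$ with $\alpha_2>2\alpha_1-1$.
\end{theoremalph}

Thus the condition on the manifolds and the condition on the derivative each force the bound $2\alpha_1-1$ on their own. When $\alpha_1<\frac12$, there is no positive lower bound at all.

\subsection{Three-dimensional vector fields}

Let $X$ be a $C^\infty$ vector field on a closed three-dimensional manifold, with flow $(\varphi^t)$. Every ergodic measure $\nu$ of positive entropy is hyperbolic, and has a homoclinic class ${\rm HEC}(\nu)$ (see Section~\ref{Sec:HEC}). For a continuous potential, put $\Delta_\phi(\nu):=P(X,\phi)-h_\nu(X)-\int\phi\dd\nu\ge0$.

\begin{theoremalph}\label{Thm:finite}
Let $X$ be a $C^\infty$ vector field on a closed three-dimensional manifold, possibly with singularities. For every continuous potential $\phi$ and every $a>0$,
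$$\#\big\{{\rm HEC}(\nu):\ \nu\text{ is ergodic and }h_\nu(X)\ge\Delta_\phi(\nu)+a\big\}<\infty .$$
\end{theoremalph}

For $\phi=0$, the condition reads $h_\nu(X)\ge\frac12(\htop(X)+a)$. This case is \cite[Theorem F]{BLY25} when $X$ has no singularities.

\begin{Coro}\label{Cor:eq}
Let $X$ be as in Theorem~\ref{Thm:finite}. For every H\"older potential $\phi$ and every $a>0$, only finitely many ergodic equilibrium states of $\phi$ have entropy at least $a$.
\end{Coro}

Every equilibrium state has entropy at least $\htop(X)-(\sup\phi-\inf\phi)$. So the corollary contains the finiteness theorem of Li-Liu \cite{LL26}, which assumes $\sup\phi-\inf\phi<\htop(X)$. The last theorem shows that the threshold in Theorem~\ref{Thm:finite} is optimal.

\begin{theoremalph}\label{Thm:infinite}
For every $\eta\in(0,\frac12)$ there is a $C^\infty$ vector field $X$ on $\TT^3$, without singularities and with $\htop(X)>0$, such that
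$$\#\Big\{{\rm HEC}(\nu):\ \nu\text{ is ergodic and }h_\nu(X)>\Big(\frac12-\eta\Big)\htop(X)\Big\}=\infty .$$
\end{theoremalph}

The example realizes a stack machine by a piecewise affine map, in the manner of Moore \cite{Moo91}, and removes all other orbits with Wilson plugs \cite{Wil66}. Such plugs were recently used in \cite{Two26} to isolate horseshoes, in the construction of a transitive flow with two measures of maximal entropy.

The examples in Theorems~\ref{Thm:surface} and~\ref{Thm:infinite} depend on $\eta$, and their proofs do not use Theorem~\ref{Thm:BLY}. We do not decide the borderline cases $\alpha_2=2\alpha_1-1$ and $\eta=0$.

\section{Preliminaries}

\subsection{Metric entropy and pressure}

We extend entropy to finite invariant measures by homogeneity; it is then additive. By Yomdin and Newhouse \cite{Yom87,New89}, the map $(g,\nu)\mapsto h_\nu(g)$ is upper semi-continuous when $g$ varies in the $C^\infty$ topology. Abramov's formula states that the suspension of $\nu$ under a roof function $\rho$ has entropy $h_\nu(g)/\int\rho\dd\nu$.

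\begin{Lemma}\label{Lem:roof}
Let $\mu$ be an invariant probability measure of a $C^\infty$ diffeomorphism $f$, and let $\delta>0$. There is a smooth function $\rho>0$ such that $\int\rho\dd\mu\le h_\mu(f)+\delta$, and $h_\nu(f)\le\int\rho\dd\nu$ for every invariant measure $\nu$.
\end{Lemma}
\begin{proof}
Since entropy is upper semi-continuous, $h_\mu(f)=\inf_\phi\big(P(f,\phi)-\int\phi\dd\mu\big)$ over continuous $\phi$ \cite[Theorem 9.12]{Wal82}. Choose a smooth $\phi$ that attains the infimum up to $\delta/2$, and let $\rho_0=P(f,\phi)-\phi+\delta/2$. This function satisfies both inequalities, and its integral is at least $\delta/2$ for every invariant probability measure. Hence $\rho=\frac1N\sum_{k<N}\rho_0\circ f^k$ is positive for large $N$, and it has the same integrals.
\end{proof}

\subsection{Long curves}

A smooth immersed curve is \emph{$C$-long at $x$} if it has a subarc $c:[-1/C,1/C]\to M$ with $c(0)=x$, $\|c'(0)\|=1$ and $\|c'(t)-c'(0)\|\le C|t|$ in the chart $\exp_x^{-1}$.

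\begin{Lemma}\label{Lem:long}
\begin{enumerate}
\item[(1)] If $x\in L^u_\beta(f)$, then $W^u(x)$ is $C(\beta)$-long at $x$. Conversely, if $W^u(x)$ is $C$-long at $x$, then $x\in L^u_{\beta(C)}(f)$.
\item[(2)] Let $c$ be $C$-long at $x$. Let $\pi$ be a smooth map with $C^2$ norm at most $C$ on $B(x,1/C)$, such that $\|D\pi(c'(0))\|\ge1/C$. Then $\pi\circ c$ is $C'$-long at $\pi(x)$, where $C'$ depends only on $C$ and the manifolds.
\item[(3)] On a surface, suppose two curves are $C$-long at $x$ and $y$, and their directions there make an angle at least $1/C$. If $d(x,y)$ is small enough in terms of $C$, the curves have a transverse intersection.
\end{enumerate}
\end{Lemma}
\begin{proof}
On an interval whose size depends only on $C$ and $\varepsilon$, a $C$-long curve is a graph of slope at most $\varepsilon$ over its tangent line. This gives (3) and the converse in (1). For the direct part of (1), parametrize $W_x$ by $E^u(x)$. For (2), the chain rule gives $(\pi\circ c)'(t)-(\pi\circ c)'(0)=O(|t|)$.
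\end{proof}

Let $\cG_\ell(f)\supset\cB_\ell(f)$ be the block without the angle condition: the set of points of $L^u_{1/\ell}(f)\cap L^s_{1/\ell}(f)$ that satisfy \eqref{eq:hyp} with $\chi=1/\ell$. By Lemma~\ref{Lem:long}, for every $\ell$ there is $\ell'$ such that
\begin{equation}\label{eq:shift}
g(\cG_\ell(g))\subset\cG_{\ell'}(g)\qquad\text{for all $g$ that are $C^2$ close to }f .
\end{equation}

\subsection{Homoclinic classes of three-dimensional flows}\label{Sec:HEC}

Write $W^{u/s}({\rm Orb}(x))=\bigcup_t\varphi^t(W^{u/s}(x))$. Consider two ergodic hyperbolic measures that give no mass to the singularities. They are \emph{homoclinically related} if, for all $x$ and $y$ in sets of positive measure for the first and the second measure respectively,
$$W^u({\rm Orb}(x))\pitchfork W^s({\rm Orb}(y))\ne\emptyset,\qquad W^s({\rm Orb}(x))\pitchfork W^u({\rm Orb}(y))\ne\emptyset .$$
This is an equivalence relation, and ${\rm HEC}(\nu)$ denotes the class of $\nu$; see \cite{BCL23}, and \cite{BCLLY26,LL26} for singular flows. We use one result about it.

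\begin{Theorem}[{\cite[Theorem B]{LL26}, \cite{BCLLY26}}]\label{Thm:unique}
Each class ${\rm HEC}(\nu)$ contains at most one ergodic equilibrium state of a given H\"older potential.
\end{Theorem}

\section{Entropy and the measure of uniform blocks}

In this section we prove Theorems~\ref{Thm:main} and~\ref{Thm:finite} and Corollary~\ref{Cor:eq}. They all follow from one proposition, whose setting we now describe.

Let $g_n\to f$ in the $C^\infty$ topology, and let $\mu_n$ be a saddle measure of $g_n$. Assume that $\mu_n\to\mu$ and $h_{\mu_n}(g_n)\to h$. Let $\mathbb P$ be the compact space of triples $(x,E,F)$, where $E$ and $F$ are lines in $T_xM$. For an integer $\ell$, let $\widetilde\mu_{n,\ell}$ be the image of the restriction $\mu_n|_{\cG_\ell(g_n)}$ under $x\mapsto(x,E^u(x),E^s(x))$. After passing to a subsequence, $\widetilde\mu_{n,\ell}$ converges to a measure $\widetilde\fm_\ell$ for every $\ell$. These measures increase to a measure $\widetilde\fm$ on $\mathbb P$. Its projection $\fm$ to $M$ satisfies $\fm\le\mu$.

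\begin{Proposition}\label{Prop:key}
The measure $\fm$ is $f$-invariant, and:
\begin{enumerate}
\item[(1)] for $\widetilde\fm$-almost every $(x,E,F)$, $\displaystyle\lim_{k\to+\infty}\tfrac1k\log\|D_xf^k|_E\|>0>\lim_{k\to+\infty}\tfrac1k\log\|D_xf^k|_F\|$;
\item[(2)] $\displaystyle\lim_{\ell\to\infty}\liminf_{n\to\infty}\mu_n(\cB_\ell(g_n))\ge\fm(M)$;
\item[(3)] $h_{\mu-\fm}(f)\le2(h_\mu(f)-h)$, or equivalently $h_\fm(f)\ge2h-h_\mu(f)$.
\end{enumerate}
\end{Proposition}

We deduce the theorems first, and prove the proposition in Section~\ref{Sec:key}.

\subsection{Proof of Theorem \ref{Thm:main}}

Suppose that \eqref{eq:A1} or \eqref{eq:A2} fails for all $\ell$ and $\cU$. Then there are $g_n\to f$ and saddle measures $\mu_n$ that violate it with $\ell=n$. Pass to a subsequence as above, and put
$$P=P(f,\phi),\qquad\Delta=\lim_n\Delta_\phi(\mu_n)=P-h-\int\phi\dd\mu,\qquad j=h_\mu(f)-h .$$
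By Proposition~\ref{Prop:key}(2), it is enough to prove that $\fm(M)\ge(h-\Delta)/\htop(f)$ and $(1-\fm(M))\kappa_\phi\le2\Delta$.

The variational principle gives $j\le\Delta$. By Proposition~\ref{Prop:key}(3),
$$\fm(M)\htop(f)\ge h_\fm(f)\ge h-j\ge h-\Delta,$$
which is the first inequality. For the second, let $b=1-\fm(M)$ and write $\mu=\fm+(\mu-\fm)$. Then
$$P-\Delta+j=h_\mu(f)+\int\phi\dd\mu\le(1-b)P+2j+b(P-\kappa_\phi).$$
Hence $b\kappa_\phi\le\Delta+j\le2\Delta$. \qed

\subsection{Proof of Theorem \ref{Thm:finite} and Corollary \ref{Cor:eq}}

Suppose that $\mu_1,\mu_2,\dots$ are pairwise unrelated ergodic measures with $h_{\mu_n}(X)\ge\Delta_\phi(\mu_n)+a$. An ergodic flow has an ergodic time-$t$ map for all but countably many $t$ \cite{PS71}. So we can choose $t>0$ such that every $\mu_n$ is ergodic for $f=\varphi^t$. Each $\mu_n$ has positive entropy, and its exponent along the flow is zero. By Ruelle's inequality it is a saddle measure of $f$.

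Pass to a subsequence as in Proposition~\ref{Prop:key}, with $g_n=f$. The limit $\mu$ is invariant under the flow, so
$$2\lim_nh_{\mu_n}(X)\ge a+P(X,\phi)-\int\phi\dd\mu\ge a+h_\mu(X).$$
Therefore $h_\fm(f)\ge ta>0$. Singularities carry no entropy, so $\fm(\{X\ne0\})>0$. We can thus find $\ell$ and a point $(x,E,F)$ in the support of $\widetilde\fm_\ell$ such that $X(x)\neq0$, $x$ is recurrent under $f$, and Proposition~\ref{Prop:key}(1) holds.

Under forward iteration, nonzero vectors of $E$ tend to infinity and vectors of $F$ tend to zero. The iterates $X(f^kx)$ of $X(x)$ are bounded and do not tend to zero. Hence $T_xM=E\oplus\RR X(x)\oplus F$.

Let $\pi$ be the local projection along orbits onto a small disc through $x$ transverse to $X$. The lines $D\pi(E)$ and $D\pi(F)$ are distinct. Let $V$ be a small neighborhood of $(x,E,F)$, and let
$$\Gamma=\{y\in\cG_\ell(f):(y,E^u(y),E^s(y))\in V\}.$$
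By Lemma~\ref{Lem:long}, for all $y,y'\in\Gamma$ the projections of the local manifolds $W^u(y)$ and $W^s(y')$ meet transversally in the disc. So $W^u({\rm Orb}(y))\pitchfork W^s({\rm Orb}(y'))\ne\emptyset$. Since $\liminf_n\mu_n(\Gamma)\ge\widetilde\fm_\ell(V)>0$, all $\mu_n$ with $n$ large are related. This contradiction proves Theorem~\ref{Thm:finite}.

Equilibrium states satisfy $\Delta_\phi=0$, so Corollary~\ref{Cor:eq} follows from Theorems~\ref{Thm:finite} and~\ref{Thm:unique}. \qed

\subsection{Proof of Proposition \ref{Prop:key}}\label{Sec:key}

\subsubsection{Invariance, exponents and angles}

Let $\widetilde f$ be the map induced by $f$ on $\mathbb P$. By \eqref{eq:shift}, $\widetilde f_*\widetilde\fm_\ell\le\widetilde\fm_{\ell'}\le\widetilde\fm$. Hence $\widetilde f_*\widetilde\fm\le\widetilde\fm$. The two measures have the same mass, so they are equal.

On the support of $\widetilde\fm_\ell$ we have $\|Df^{-k}|_E\|\le\ell e^{-k/\ell}$ and $\|Df^k|_F\|\le\ell e^{-k/\ell}$ for all $k\geq 0$. The forward and backward Birkhoff averages of the continuous function $\log\|Df|_E\|$ agree almost everywhere. This gives (1). In particular $E\ne F$ almost everywhere. Since $\{\sin\angle(E,F)>1/\ell\}$ is open,
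$$\liminf_n\mu_n(\cB_\ell(g_n))\ge\widetilde\fm_\ell\big(\{\sin\angle(E,F)>1/\ell\}\big)\xrightarrow[\ell\to\infty]{}\fm(M).$$
This gives (2).

\subsubsection{Choice of the suspension}

Fix $\delta>0$ and let $\rho$ be given by Lemma~\ref{Lem:roof}. Let $\widehat M=M\times[0,1]/(x,1)\sim(fx,0)$, and identify $M$ with $M\times\{0\}$.

For large $n$, join the identity to $f^{-1}g_n$ by an isotopy that is stationary near its ends and tends to the constant isotopy as $n\to\infty$. Its tracks define a vector field $X_n$ on $\widehat M$, with return map $g_n$ and return time $1$, and $X_n\to\partial_t$ in the $C^\infty$ topology. Choose a smooth $\widehat\rho>0$ on $\widehat M$ with $\int_0^1\widehat\rho(x,t)\dd t=\rho(x)$, and put
$$Y_n=X_n/\widehat\rho,\qquad Y=\partial_t/\widehat\rho .$$
Let $\psi_n^t$ be the flow of $Y_n$. Its return map to $M$ is $g_n$, and its return time $\rho_n$ converges uniformly to $\rho$. By Abramov's formula and the choice of $\rho$, we have $\htop(Y)\le1$.

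\begin{Lemma}\label{Lem:transfer}
For every $\ell$ there is $\ell'$ such that the following holds for all large $n$ and $\mu_n$-almost every $x$. If $\widehat x=\psi_n^t(x)\in\cG_\ell(\psi^1_n)$ for some $0\le t<\rho_n(x)$, then $x\in\cG_{\ell'}(g_n)$.
\end{Lemma}
\begin{proof}
Constants here do not depend on $n$ or $x$. Let $\pi$ be the projection along orbits from a neighborhood of $\widehat x$ to $M$, with $\pi(\widehat x)=x$. It has bounded $C^2$ norm on a ball of fixed radius. Moreover, $\|D\pi(v)\|$ is comparable to the distance from $v$ to $\RR Y_n(\widehat x)$.

Let $v\in E^u(\widehat x)$ be a unit vector. The flow preserves $Y_n$, whose norm lies between two positive constants. Thus there is an integer $k_0=k_0(\ell)$ such that $D\psi_n^{-k_0}$ shrinks $v$ at least twice as much as it shrinks $Y_n(\widehat x)$. Since $\|D\psi_n^{-k_0}\|$ is bounded, the angle between $v$ and $\RR Y_n(\widehat x)$ is bounded below. So $\|D\pi(v)\|$ is bounded below.

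Define $t_k\ge k\min\rho_n$ by $\psi_n^{-t_k}(\widehat x)=g_n^{-k}(x)$. The vector $Dg_n^{-k}D\pi(v)$ is the projection of $D\psi_n^{-t_k}(v)$ along $Y_n$, so its norm is at most $Ce^{-k/C}$. Hence $D\pi(v)$ spans $E^u(x)$, and the first estimate in \eqref{eq:hyp} holds with uniform constants.

Now let $c$ be a subarc of $W^u(\widehat x)$ through $\widehat x$, contained in the domain of $\pi$. The length of $\psi_n^{-t_k}\circ c$ decays exponentially. For large $k$, the local projection of this arc to $M$ is $g_n^{-k}\circ\pi\circ c$, because both curves follow the same family of orbits continuously and they agree at the base point. So $\pi\circ c$ is a subarc of $W^u(x)$. By Lemma~\ref{Lem:long}, $x\in L^u_{1/\ell'}(g_n)$ for some uniform $\ell'$. The stable direction is treated in the same way.
\end{proof}

\subsubsection{End of the proof}

We claim that
\begin{equation}\label{eq:weighted}
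\int\rho\dd\fm\ge2h-\int\rho\dd\mu .
\end{equation}
Put $\alpha=h/\int\rho\dd\mu$. There is nothing to prove if $\alpha\le\frac12$, so assume $\alpha>\frac12$. Since $0<h\le h_\mu(f)\le\int\rho\dd\mu$, we have $\alpha\le1$ and $\htop(Y)>0$. Fix $\frac12<\alpha_2<\alpha_1<\alpha$.

Let $\widehat\mu_n$ be the suspension of $\mu_n$. Its ergodic components for $\psi_n^1$ are images of one another under the flow. They are saddle measures, with entropy $h_{\mu_n}(g_n)/\int\rho_n\dd\mu_n\to\alpha$. For large $n$ this entropy exceeds $\alpha_1\ge\alpha_1\htop(Y)$. Applying Theorem~\ref{Thm:BLY} to the time-one map of $Y$, we find $\ell$ such that $\widehat\mu_n(\cG_\ell(\psi_n^1))\ge2\alpha_2-1$ for large $n$. By Lemma~\ref{Lem:transfer},
$$\int_{\cG_{\ell'}(g_n)}\rho_n\dd\mu_n\ge(2\alpha_2-1)\int\rho_n\dd\mu_n .$$
Letting $n\to\infty$ and then $\alpha_2\to\alpha$ gives \eqref{eq:weighted}.

Finally, $\mu-\fm$ is a nonnegative invariant measure. By Lemma~\ref{Lem:roof} and \eqref{eq:weighted},
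$$h_{\mu-\fm}(f)\le\int\rho\dd(\mu-\fm)\le2\Big(\int\rho\dd\mu-h\Big)\le2(h_\mu(f)-h)+2\delta .$$
The measure $\fm$ does not depend on $\delta$, so (3) follows. \qed

\section{Proof of Theorem \ref{Thm:surface}: surface diffeomorphisms}

The orbits that we construct follow a random word in a linear horseshoe, pass near a flat tangency, and then follow the mirror image of the same word. The stable manifold is short during the first word, and the unstable manifold is short during the second. Only one of the two words is lost for the entropy. We build the orbits from their codes, as in the anti-integrable limit of Aubry-Abramovici \cite{AA90}.

\subsection{Choice of the diffeomorphism}

Let $K\ge100$ be a multiple of $5$, and define $\lambda>1$ by $\lambda+\lambda^{-1}=K$. Let $\zeta(s)=e^{-1/s}$ for $s>0$ and $\zeta(s)=0$ for $s\le0$. Fix a smooth function $\vartheta$, independent of $K$, which equals $1$ on $[-\frac1{20},\frac1{20}]$ and $0$ outside $[-\frac1{10},\frac1{10}]$. Define $V:\RR\to\RR$ by $V(x+1)=V(x)+K$ and
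$$V(x)=Kx+\vartheta(x)\Big(\frac{2x}\lambda+\zeta(x)-Kx\Big),\qquad|x|\le\tfrac12 .$$
The map
$$f(x,y)=(V(x)-y,\,x)$$
is an area-preserving diffeomorphism of the flat torus $\RR^2/\ZZ^2$. The involution $I(x,y)=(y,x)$ conjugates $f$ to $f^{-1}$. Where ${\rm dist}(x,\ZZ)\ge\frac1{10}$, the derivative $Df$ is constant, with eigenvectors $v^u=(1,\lambda^{-1})$ and $v^s=(\lambda^{-1},1)$ and eigenvalues $\lambda$ and $\lambda^{-1}$. Note that $\cos\angle(v^u,v^s)=2/K$.

We have $\|Df\|\le C_0K$ with $C_0$ independent of $K$. So $\htop(f)\le\log(C_0K)$ by Ruelle's inequality. Let
$$\mathbb A=\{a\in\ZZ:K/5\le|a|\le2K/5\},\qquad H=\log\#\mathbb A\ge\log(2K/5).$$
Fix $K$ so large that $H>(1-\eta)\log(C_0K)$.

\subsection{Construction of the measures}

Fix $\theta\in[\frac12,1)$. Let $n$ be large and put $T=\lfloor n/(1-\theta)\rfloor+1\ge2n+1$. A sequence $(a_k)_{k\in\ZZ}$ is \emph{admissible} if $a_k\in\mathbb A$ for $k\notin T\ZZ$ and, for every $j\in\ZZ$,
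$$a_{jT}=0,\qquad a_{jT+k}=-a_{jT-k}\quad(1\le k<n),\qquad a_{jT+n}=a_{jT-n}=K/5 .$$
There are $T-n-2$ free letters in each period. Let $J=\zeta^{-1}([\lambda^{-n},K\lambda^{-n}])\subset(0,\frac1{20})$. Since $\zeta'(s)=\zeta(s)/s^2$,
\begin{equation}\label{eq:zeta}
\lambda^{-n}\le\zeta'\le K(n\log\lambda)^2\lambda^{-n}\quad\text{on }J .
\end{equation}

\begin{Lemma}\label{Lem:orbit}
For every admissible sequence there is a unique real sequence $(x_k)$ such that
\begin{equation}\label{eq:orbit}
x_{k+1}+x_{k-1}=V(x_k)-a_k\qquad(k\in\ZZ),
\end{equation}
with $x_k\in J$ for $k\in T\ZZ$ and $0.19\le|x_k|\le0.41$ otherwise. The points $p_k=(x_k,x_{k-1})$ form an orbit of $f$, which depends continuously and injectively on $(a_k)$.
\end{Lemma}
\begin{proof}
Write $z_j=x_{jT}$. For $k\notin T\ZZ$, equation \eqref{eq:orbit} reads $Kx_k-x_{k+1}-x_{k-1}=a_k$. Given boundary values $|z_j|\le\frac12$, this linear system has a unique solution on each block $[jT,(j+1)T]$. The maximum principle gives $|x_k|\le\frac12$. Hence $|x_k-a_k/K|\le1/K$, and $0.19\le|x_k|\le0.41$.

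Let $G_k=(\lambda^{-k}-\lambda^{k-2T})/(1-\lambda^{-2T})$. This is the solution of the homogeneous equation with $G_0=1$ and $G_T=0$, and $\frac12\lambda^{-k}\le G_k\le\lambda^{-k}$ for $0<k<T$. Put
$$\epsilon=G_{T-1}\le\lambda^{-2n},\qquad\epsilon'=\lambda^{-1}-G_1=\lambda^{-T}\epsilon .$$
Multiplying the equations of a block by $G_k$ and summing gives
\begin{equation}\label{eq:green}
x_{jT\pm1}=G_1z_j+\epsilon z_{j\pm1}+\sum_{k=1}^{T-1}G_ka_{jT\pm k}.
\end{equation}
So \eqref{eq:orbit} at $k=jT$ becomes
\begin{equation}\label{eq:z}
\zeta(z_j)=b_j+\epsilon(z_{j+1}+z_{j-1})-2\epsilon'z_j,\qquad b_j:=\sum_{k=1}^{T-1}G_k(a_{jT+k}+a_{jT-k}).
\end{equation}
In $b_j$, the terms with $k<n$ vanish. The term $k=n$ lies in $[\frac K5\lambda^{-n},\frac{2K}5\lambda^{-n}]$. The remaining terms have sum at most $\frac{4K}{5(\lambda-1)}\lambda^{-n}\le\lambda^{-n}$ in absolute value. Thus $2\le\lambda^nb_j\le K-1$.

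Apply $\zeta^{-1}$ to the right side of \eqref{eq:z}. This defines a map from $J^\ZZ$ into its interior. By \eqref{eq:zeta}, it is a contraction of ratio at most $4\lambda^{-n}$ for the supremum norm. Existence and uniqueness follow. So does continuity in the product topology, since the fixed point is a uniform limit of iterates. Finally, the orbit determines the numbers $x_k\in(-\frac12,\frac12)$, and hence the letters $a_k$.
\end{proof}

Choose the free letters independently and uniformly in $\mathbb A$, and let $\nu_n$ be the law of $p_0$. Then $(f^T,\nu_n)$ is a Bernoulli shift with entropy $(T-n-2)H$. The measure $\mu_n=\frac1T\sum_{i=0}^{T-1}f^i_*\nu_n$ is ergodic for $f$, and
\begin{equation}\label{eq:entropy}
h_{\mu_n}(f)=\frac{T-n-2}{T}\,H\longrightarrow\theta H .
\end{equation}

\subsection{Short unstable manifolds}

\begin{Proposition}\label{Prop:short}
Fix $\beta,\chi,\ell>0$. If $n$ is large, then for every admissible sequence and every integer $k\in[\sqrt n,\,n-\sqrt n]$,
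$$p_{k+1}\notin L^u_\beta(f)\cup\cH^\chi_\ell(f),\qquad p_{-k}\notin L^s_\beta(f)\cup\cH^\chi_\ell(f).$$
\end{Proposition}
\begin{proof}
The reversed sequence $(a_{-i})$ is admissible, and by uniqueness its solution is $(x_{-i})$. The point of index $k+1$ on its orbit is $I(p_{-k})$. So it suffices to prove the first statement. We may assume that the orbit is regular. Constants may depend on $K$, and all estimates are uniform in $k$ and in the sequence.

\smallskip
\emph{Step 1: an unstable arc.} For $s\in[0,\frac1{20}]$, solve the equations \eqref{eq:z} for $j<0$, with $z_0$ replaced by $s$. The same contraction gives a unique solution $z_j(s)\in J$, which is smooth in $s$ by the implicit function theorem in $\ell^\infty$. Differentiating \eqref{eq:z} and using \eqref{eq:zeta}, we get
$$\sup_{i\le j}|z_i'|\le4\lambda^{-n}\sup_{i\le j+1}|z_i'|\quad(j<0),\qquad\text{hence}\qquad|z_j'(s)|\le(4\lambda^{-n})^{|j|}.$$
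Fill in the blocks as before to obtain $x_i(s)$ for $i\le0$, and put $c(s)=(s,x_{-1}(s))$. Then $c(z_0)=p_0$ and $f^{i}(c(s))=(x_i(s),x_{i-1}(s))$ for $i\le0$. On each block $|x_i'|\le|z_j'|+|z_{j+1}'|$, so the derivatives of these arcs decay exponentially as $i\to-\infty$. Hence $c$ is a subarc of $W^u(p_0)$, and $c'(z_0)$ spans $E^u(p_0)$.

By \eqref{eq:green}, $x_{-1}'(s)=\lambda^{-1}-e(s)$ with $|e(s)|\le2\lambda^{-2n}$. Put $c_i=f^{i+1}\circ c$. Since $V'(s)=2/\lambda+\zeta'(s)$,
$$c_0'(s)=\big(\lambda^{-1}+\zeta'(s)+e(s),\,1\big)=u(s)\,v^u+\Big(1-\frac{u(s)}\lambda\Big)v^s,\qquad u(s):=\frac{\zeta'(s)+e(s)}{1-\lambda^{-2}} .$$
Note that $|u|\le1$ on $[0,\frac1{20}]$.

\smallskip
\emph{Step 2: its iterates are short.} Define $s_k$ by $\zeta(s_k)=\lambda^{-k-\sqrt n/2}$. For large $n$ we have $z_0\le s_k\le1/\sqrt n$. We claim that, for $0\le i\le k$ and $s\in[0,s_k]$,
\begin{equation}\label{eq:ci}
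c_i'(s)=\lambda^iu(s)\,v^u+\lambda^{-i}\Big(1-\frac{u(s)}\lambda\Big)v^s .
\end{equation}
Indeed, if this holds for some $i\le k$, then the length of $c_i([0,s_k])$ is at most
$$C\big(\lambda^k\zeta(s_k)+\lambda^{k-2n}+s_k\big)\le C'/\sqrt n .$$
This arc contains $p_{i+1}$, and $0.19\le|x_{i+1}|\le0.41$. So it lies in the region where $Df$ is constant, and \eqref{eq:ci} holds for $i+1$.

\smallskip
\emph{Step 3: the arc turns.} At the two endpoints,
$$\lambda^{2k}|u(0)|\le4\lambda^{-2\sqrt n}\longrightarrow0,\qquad\lambda^{2k}u(s_k)\ge\tfrac12\lambda^{2k}\zeta(s_k)\ge\tfrac12\lambda^{\sqrt n/2}\longrightarrow\infty .$$
By \eqref{eq:ci}, the direction of $c_k'(0)$ tends to that of $v^s$, and the direction of $c_k'(s_k)$ tends to that of $v^u$. For large $n$ these directions make an angle larger than $\pi/4$.

Suppose that $p_{k+1}\in L^u_\beta(f)$. The arc $W_{p_{k+1}}$ has length at least $\beta$ on each side of $p_{k+1}$, so it contains $c_k([0,s_k])$ by Step 2. But any two tangent lines of a $\frac13$-Lipschitz graph make an angle at most $2\arctan\frac13<\pi/4$. This is a contradiction.

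\smallskip
\emph{Step 4: the derivative.} By \eqref{eq:zeta}, $|u(z_0)|\le Cn^2\lambda^{-n}$. Then \eqref{eq:ci} gives $\|c_k'(z_0)\|\le Cn^2\lambda^{-\sqrt n}$, while $\|c_0'(z_0)\|\ge1$. So $\|Df^{-k}|_{E^u(p_{k+1})}\|>\ell$ for large $n$, and $p_{k+1}\notin\cH^\chi_\ell(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:surface}]
The times $k+1$ and $-k$ in Proposition~\ref{Prop:short} form two disjoint sets of $n-o(n)$ residues modulo $T$, and $n/T\to1-\theta$. Hence the sets $L^u_\beta(f)\cap L^s_\beta(f)$ and $\cH^\chi_\ell(f)$ have $\mu_n$-measure at most $1-2(1-\theta)+o(1)$, and $L^u_\beta(f)$ has measure at most $1-(1-\theta)+o(1)$. Together with \eqref{eq:entropy}, this proves the estimates.

Now let $1>\alpha_1>\alpha_2>\max\{0,2\alpha_1-1\}$. Choose $\theta\in[\frac12,1)$ with $\theta>\alpha_1$ and $2\theta-1<\alpha_2$, and then choose $\eta$ with $\theta(1-\eta)>\alpha_1$. For any $\beta$ and $C$, the measures $\mu_n$ with $n$ large have entropy above $\alpha_1\htop(f)$ and violate \eqref{eq:conj}.
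\end{proof}

\section{Proof of Theorem \ref{Thm:infinite}: three-dimensional vector fields}

Here too, each random word is followed by its mirror image. The tangency is replaced by a long passage near two saddles. The main new feature is an integer that is conserved along orbits, and which separates the homoclinic classes.

\subsection{A piecewise affine map}

Fix an integer $d\ge2$ so large that
\begin{equation}\label{eq:d}
\frac{d\log d}{2(d+1)}>\Big(\frac12-\eta\Big)\log(d+1).
\end{equation}
Put $b=100d$, $B=b^d$, $\omega=10d$ and $\cD=\{0,10,\dots,10(d-1)\}$. Take five copies $\sM,\sA,\sZ,\sZ',\sA'$ of the square $[-3,3]^2$, called \emph{states}. Define a map $\Phi$ by the following branches, where $a$ ranges over $\cD$. The domain of each branch is the rectangle given by $|y|\le1$ and the stated condition.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{states}&\text{condition}&\Phi(x,y)\\\hline
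\sM\to\sM&|bx|\le1&(bx,\ y/b)\\
\sM\to\sA&|bx-\omega-5|\le1&(bx-\omega-5,\ (y+\omega)/b)\\
\sA\to\sA&|bx-a|\le1&(bx-a,\ (y+a)/b)\\
\sA\to\sZ&|bx-\omega|\le1&(bx-\omega,\ (y+\omega)/B)\\
\sZ\to\sZ&|Bx|\le1&(Bx,\ y/B)\\
\sZ\to\sZ'&|Bx-5|\le2&(y,\ -x)\\
\sZ'\to\sZ'&|Bx|\le1&(Bx,\ y/B)\\
\sZ'\to\sA'&|Bx-\omega|\le1&(Bx-\omega-y,\ (y+\omega)/b)\\
\sA'\to\sA'&|bx-a|\le1&(bx-a,\ (y+a)/b)\\
\sA'\to\sM&|bx-\omega|\le1&(bx-\omega,\ (y+\omega)/b)
\end{array}$$
Every branch is affine and preserves orientation. The domains are pairwise disjoint. So are the images, since in each state they lie in disjoint horizontal strips. Let $R$ be the union of the domains. Let $R'\subset{\rm int}\,R$ be the union of the concentric rectangles of half the size. Let $\Lambda$ be the compact set of points with a full $\Phi$-orbit in $R$.

\begin{Lemma}\label{Lem:htop}
$\htop(\Phi|_\Lambda)\le\log(d+1)$.
\end{Lemma}
\begin{proof}
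At most $d+1$ branches start in each state, so there are at most $5(d+1)^k$ itineraries of length $k$. On the set of points with a given itinerary, the first $k$ iterates are affine. The Bowen distance on this set therefore comes from a norm on the plane, for which the set has diameter at most $3$. So the set has an $\varepsilon$-net of at most $(1+6/\varepsilon)^2$ points, whatever $k$ is.
\end{proof}

In the states $\sM,\sA,\sA'$, each branch acts by $x\mapsto bx-c$, and we say that it \emph{reads} the digit $c$. We write
$$[c_1,\dots,c_r;t]:=\sum_{i=1}^rc_ib^{-i}+tb^{-r}.$$
If $0\le c_i\le b/4$ for all $i$ and $|t|\le\frac12$, this number has absolute value at most $\frac12$.

\begin{Lemma}\label{Lem:filter}
Let $(x,y)$ be in the domain of the branch $\sA\to\sZ$, and put $u=bx-\omega$. Its orbit passes to $\sZ'$ after exactly $p\ge1$ points in $\sZ$ if and only if $B^pu\in[3,7]$. In that case it has exactly $p$ points in $\sZ'$, and enters $\sA'$ at $(y+u,\,[\omega;-u])$.
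\end{Lemma}
\begin{proof}
The successive points in $\sZ$ are $(B^{i-1}u,(y+\omega)B^{-i})$ for $i=1,\dots,p$, which gives the first claim. The points in $\sZ'$ are then $((y+\omega)B^{-i},-B^{i-1}u)$ for $i=p,\dots,1$. Indeed, the branch $\sZ'\to\sZ'$ applies when $i\ge2$, because $(\omega+1)/B\le\frac12$, and the branch $\sZ'\to\sA'$ applies when $i=1$.
\end{proof}

\subsection{A conserved quantity}

The \emph{memory} of a stay in $\sM$ is the number of times that it uses the branch $\sM\to\sM$.

\begin{Proposition}\label{Prop:memory}
Consider a full $\Phi$-orbit in $R$ that visits every state infinitely often in both time directions. Then all its stays in $\sM$ have the same memory.
\end{Proposition}
\begin{proof}
Suppose that the orbit leaves $\sA'$ from a point with second coordinate $y^*$, makes a stay in $\sM$ with memory $m$, and then reads $a_1,\dots,a_n\in\cD$ in $\sA$, where $n\ge0$. Its last point in $\sA$ has second coordinate
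$$y=[c_1,\dots,c_N;y^*],\qquad(c_1,\dots,c_N)=(a_n,\dots,a_1,\omega,0^m,\omega),\qquad N=n+m+2,$$
where $0^m$ stands for $m$ zeros. All $c_i$ are multiples of $10$, and the tails $t_i=[c_{i+1},\dots,c_N;y^*]$ satisfy $|t_i|\le1$. By Lemma~\ref{Lem:filter}, the orbit enters $\sA'$ with first coordinate $y+b^{-q}\xi$, for some $\xi\in[3,7]$ and $q=dp\ge1$.

Let $i\le\min\{q,N\}$, and suppose that the orbit has since read $c_1,\dots,c_{i-1}$. It is then in $\sA'$ if $i\le n+1$, and in $\sM$ otherwise. Its first coordinate satisfies
$$bx=c_i+t_i+b^{i-q}\xi .$$
The next digit is a multiple of $5$ within distance $1$ of $bx$. If $i<q$, then $|bx-c_i|<2$, so this digit is $c_i$. If $i=q$, then $bx-c_i\in[2,8]$, so this digit is $c_i+5$.

If $q>N$, the orbit would read $c_N=\omega$ in $\sM$, which no branch does. If $q<N$, it would read $c_q+5$. The only available digit that is not a multiple of $10$ is $\omega+5$, in the state $\sM$. But $c_q=0$ for $n+2\le q<N$, so this is also impossible. Hence $q=N$. The orbit reads $0^m$ and then $\omega+5$ in $\sM$, so the new stay has memory $m$.
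\end{proof}

\subsection{Measures with a given memory}

\begin{Proposition}\label{Prop:nu}
For every $m\ge0$ there is an ergodic measure $\nu_m$ of $\Phi$ with $h_{\nu_m}(\Phi)>(\frac12-\eta)\log(d+1)$, carried by orbits that stay in $R'$, visit the five states periodically, and have memory $m$.
\end{Proposition}
\begin{proof}
Let $n$ be large, with $N=n+m+2=dp$ for some integer $p$. Given words $w_j\in\cD^n$ for $j\in\ZZ$, consider the equations
$$\xi_j=5+x^*_{j+1}-y^*_j,\qquad\text{where}\quad x^*_j:=[w_j,\omega;b^{-N}\xi_j],\quad y^*_j:=[w_{j-1},\omega;-b^{-N}\xi_{j-1}].$$
If all $\xi_j\in[4,6]$, then $|x^*_j|,|y^*_j|\le\frac12$. So the right side defines a contraction of $[4,6]^\ZZ$. Its fixed point depends continuously on $(w_j)$. Put
$$Q_j=\big(x^*_j,\ [\omega,0^m,\omega;y^*_j]\big)\in\sA .$$

We follow the orbit of $Q_j$. It reads $w_j$ and then $\omega$, and leaves $\sA$ with $u=B^{-p}\xi_j$. Let $\bar w_j$ be the reversed word. By Lemma~\ref{Lem:filter}, the orbit enters $\sA'$ with second coordinate $[\omega;-u]$ and first coordinate
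$$[\bar w_j,\omega,0^m,\omega;\,y^*_j+\xi_j]=[\bar w_j,\omega,0^m,\omega+5;\,x^*_{j+1}].$$
It reads $\bar w_j$, after which its second coordinate is $[w_j,\omega;-u]=y^*_{j+1}$. It then reads $\omega,0^m,\omega+5$ and arrives at $Q_{j+1}$. This takes $T=2n+2p+m+3$ steps. All digits are at most $b/4$ and $\xi_j\in[4,6]$, so at every step the inequalities defining the branch hold with their right sides halved. Thus the orbit stays in $R'$.

The point $Q_0$ determines $(w_j)$. Choose the words independently and uniformly, and let $\nu_m$ be the average of the first $T$ images of the law of $Q_0$. This measure is ergodic, with entropy $n\log d/T$. As $n\to\infty$ with $m$ fixed, the entropy tends to the left side of \eqref{eq:d}.
\end{proof}

\subsection{Construction of the vector field}

Embed the five squares disjointly in $\TT^2$, preserving orientation. Any two orientation-preserving embeddings of a finite disjoint union of discs in a connected oriented surface are ambient isotopic \cite[Chapter 8]{Hir76}. Apply this to small disjoint discs around the rectangles of $R$. We obtain a $C^\infty$ diffeomorphism $g$ of $\TT^2$, isotopic to the identity, with $g=\Phi$ on $R$. Its mapping torus $\TT^2\times[0,1]/(\cdot,1)\sim(g(\cdot),0)$ is diffeomorphic to $\TT^3$. Let $\partial_z$ be the suspension vector field.

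We recall Wilson's plug. Take an annulus $[1,4]\times S^1\subset\TT^2$ with coordinates $(r,\sigma)$, and an interval $[z_0-2\epsilon,z_0+2\epsilon]\subset(0,1)$. On their product, replace $\partial_z$ by
$$v(r,z)\,\partial_z+w(r,z)\,\partial_\sigma,$$
where $v$ and $w$ are smooth and satisfy:
\begin{itemize}
\item $0\le v\le1$, and $v=1$, $w=0$ near the boundary;
\item $v$ is even and $w$ is odd in $z-z_0$;
\item $v$ vanishes exactly on $[2,3]\times\{z_0\pm\epsilon\}$, and $w\ne0$ there.
\end{itemize}
The new field has no zeros, and $r$ is constant along its orbits. An orbit that enters with $r\in[2,3]$ never leaves. Any other orbit leaves with the same $(r,\sigma)$, since $\int w/v\dd z=0$, after a time at least $4\epsilon$.

The compact set $\TT^2\setminus{\rm int}\,R$ is disjoint from $R'$. Each of its points lies on a small circle that avoids $R'$. So it is covered by the middle parts $(2,3)\times S^1$ of finitely many annuli that avoid $R'$. Insert a plug over each of these annuli, using disjoint intervals of heights, and call the resulting vector field $X$. It is $C^\infty$ and has no singularities. On the section $S=\TT^2\times\{0\}$:
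\begin{enumerate}
\item[(i)] a point outside $R$ never returns to $S$;
\item[(ii)] a point that returns is mapped by $\Phi$, after a time at least $1$;
\item[(iii)] a point of $R'$ returns after time exactly $1$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm:infinite}]
Consider an ergodic measure of $X$. If its typical orbits miss $S$, then $z$ is nondecreasing along them. By recurrence they lie in a set $\{v=0\}$, so they are periodic and the entropy is zero. Otherwise, by (i) and (ii), the measure is the suspension of a $\Phi$-invariant measure on $\Lambda$ with roof at least $1$. Lemma~\ref{Lem:htop} and Abramov's formula give
$$\htop(X)\le\log(d+1).$$
By (iii) and Proposition~\ref{Prop:nu}, the suspension $\widehat\nu_m$ of $\nu_m$ is an ergodic measure of $X$, and
$$h_{\widehat\nu_m}(X)=h_{\nu_m}(\Phi)>\Big(\frac12-\eta\Big)\log(d+1)\ge\Big(\frac12-\eta\Big)\htop(X).$$

Suppose that $\widehat\nu_m$ and $\widehat\nu_{m'}$ are homoclinically related. Then some orbit is asymptotic in the past to a typical orbit of $\widehat\nu_m$, and in the future to a typical orbit of $\widehat\nu_{m'}$. It crosses $S$ infinitely often in both time directions. By (i) and (ii), its crossings form a full $\Phi$-orbit in $R$. The rectangles of $R$ are disjoint and compact. So in the far past and in the far future, the itinerary of this orbit agrees with those of the two typical orbits. It therefore has stays in $\sM$ with memories $m$ and $m'$, and Proposition~\ref{Prop:memory} gives $m=m'$. Hence the classes ${\rm HEC}(\widehat\nu_m)$, $m\ge0$, are pairwise distinct.
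\end{proof}

\begin{Remark}[Blocks of measure zero]
The measures $\nu_m$ of the surface diffeomorphism $g$ have entropy bounded away from zero. Yet, for all $\chi$ and $\ell$, we have $\nu_m(\cH^\chi_\ell(g))=0$ for all but finitely many $m$. Indeed, $\Phi$ is affine on each rectangle and typical orbits stay in $R'$. So at a typical point of $\cH^\chi_\ell(g)$, a straight segment along $E^u$, of length depending only on $\ell$, has the same past itinerary as the point. Likewise, a segment along $E^s$ has the same future itinerary. If such points existed for infinitely many $m$, then by compactness two segments with different memories would cross, contradicting Proposition~\ref{Prop:memory}.
\end{Remark}

\end{document}
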